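# The Painlevé cubics are Stokes handlebodies: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beimler and Olsen proved that each of the ten Painlevé Betti spaces is Weinstein deformation equivalent to the manifold obtained by attaching handles along its Stokes Legendrian. Their proof uses computer calculations of vanishing cycles and case-by-case Kirby calculus. We give a proof that uses neither. Both sides are identified with $T^*T^2$ with handles attached along straight circles. For the Stokes side we rotate one coordinate plane through the angle $\pi$. For the cubics we use one degeneration that covers all ten types.

## 1. Introduction

### The statement

Let $\Sigma$ be a compact oriented surface whose boundary circles (the punctures) are labelled by integers $n_i\ge0$. Choose coordinates $(\varphi,r)$ on a collar of the $i$-th circle, with $\varphi\in\mathbb R/2\pi\mathbb Z$ and $|r|\le2$. The *Stokes front* $\mathcal S$ is the union of the curves
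$$r=\pm\cos(n_i\varphi/2),$$
cooriented away from the punctures. Near the $i$-th puncture it is a closed two-strand braid with $n_i$ crossings. Its conormal lift is the Stokes Legendrian. We write $W(\Sigma,\mathcal S)$ for the result of attaching Weinstein handles along this link to the convex completion of $T^*\Sigma$.

For a Painlevé type $X$, the surface $\Sigma_X$ is a sphere with holes, and the $n_i$ are twice the Katz invariants. The Betti space $M_X$ is a smooth member of an explicit family of affine cubics. These families are due to van der Put and Saito [PS], with a correction for III(D8) by Szabó [Sz], and are collected in [BO, §5].

Let $\mathcal F_X$ be the class of cubics $xyz+(\text{lower terms})=0$ whose lower terms are as in the table. Required monomials have nonzero coefficients, optional ones have arbitrary coefficients, and no others occur. By inspection, the family of type $X$ lies in $\mathcal F_X$.

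| $X$ | $(n_i)$ | required | optional | $(k;a,b)$ |
|---|---|---|---|---|
| I | $(5)$ | $x,y,1$ | | $(1;0,0)$ |
| II | $(6)$ | $x,y,z$ | $1$ | $(0;1,0)$ |
| II(FN) | $(0,3)$ | $x,y,z$ | $1$ | $(1;0,1)$ |
| III(D6) | $(2,2)$ | $x^2,y^2,1$ | $x,y$ | $(0;2,0)$ |
| III(D7) | $(1,2)$ | $x^2,y^2,x,y$ | | $(1;1,0)$ |
| III(D8) | $(1,1)$ | $x^2,y^2,y$ | | $(2;0,0)$ |
| IV | $(0,4)$ | $x^2,y,z$ | $x,1$ | $(0;1,1)$ |
| V | $(0,0,2)$ | $x^2,y^2,z$ | $x,y,1$ | $(0;2,1)$ |
| V(deg) | $(0,0,1)$ | $x^2,y^2,1$ | $x,y$ | $(1;1,1)$ |
| VI | $(0,0,0,0)$ | $x^2,y^2,z^2$ | $x,y,z,1$ | $(0;2,2)$ |

Every triple in the last column satisfies $k+a\le2$ and $k+b\le2$. Given such a triple, put
$$m_1=(1,0),\quad m_2=(0,1),\quad m_3=(-1,k),\quad m_4=(0,-1),\qquad (a_1,a_2,a_3,a_4)=(1,a,1,b).$$
On $T^2=\mathbb R^2/2\pi\mathbb Z^2$ take $a_i$ parallel circles $\{\langle m_i,\theta\rangle=\text{const}\}$, cooriented by $m_i$, for each $i$. Let $W(k;a,b)$ be $T^*T^2$ with handles attached along their conormal lifts. The constants do not matter, because circles with different $m_i$ always have disjoint lifts.

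Write $\simeq$ for Weinstein deformation equivalence.

**Theorem 1.** *For every Painlevé type $X$ and every smooth surface $M\in\mathcal F_X$,*
$$M\simeq W(k;a,b)\simeq W(\Sigma_X,\mathcal S_X).$$
*In particular, $M_X\simeq W(\Sigma_X,\mathcal S_X)$.*

### Previous work

The last assertion is the main theorem of Beimler and Olsen [BO, Theorem 1.1]. To my knowledge theirs is the only proof. It follows the method of Casals and Murphy [CM], who treated the cubic of type I. For each cubic one finds the vanishing cycles of a Lefschetz bifibration by computer, converts them to a Kirby diagram, and simplifies. A second algorithm and a second series of Kirby moves treat the Stokes side.

Beimler, Hu, Olsen and Shende [BHOS] obtained presentations by curves on a torus from those diagrams, by further handle calculus. They observe that the Lagrangian fillings of [STWZ] should explain such presentations, but do not make this precise. Casals [Ca] gave related presentations for links of plane curve singularities.

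Hacking and Keating [HK] studied the torus handlebodies as mirrors of log Calabi–Yau surfaces. Varolgüneş [Va] used the symplectic Torelli theorem to identify affine log Calabi–Yau surfaces with the corresponding almost toric models, up to exact symplectomorphism. None of the results in this subsection is used below.

### What is new

The new contribution is the proof, which has two main steps.

1. A rotation exchanges the boundary and the zigzag link of any bipartite ribbon surface (Proposition 3). This realizes the expectation of [BHOS], and applies to rank-two Stokes data in any genus (Proposition 4).
2. All ten cubics are instances of one pair of equations in $\mathbb C^4$. After a cutoff, circle symmetries give the cores of the handles explicitly (Proposition 8).

The only case-by-case work is to glue two polygons and to eliminate one variable. We do not recover the Gompf diagrams of [BO], which the theorem does not require.

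Several ideas are borrowed. Conjugate ribbon surfaces come from dimer theory [FHKV, GK], and their Lagrangian interpretation from [STWZ]. The bipartite graph and the matrix of a triangulation are standard [Go, FST]. Degeneration to a cycle of planes is as in [GHK]. Cutting off monomials is the tailoring of Mikhalkin and Abouzaid [Mi, Ab], used to compute skeleta in [Zh].

## 2. Conventions

As in [BO], we identify a Weinstein domain with its completion. Besides Gray stability, we use three textbook facts ([We], [CE, Chapters 11–12]).

* **(W1)** Attaching handles along a smooth family of Legendrian links, in the boundaries of a smooth family of Weinstein domains, gives equivalent results. The order in which the components are attached is irrelevant.
* **(W2)** Suppose that all critical points between two regular levels are nondegenerate of index 2, and that their stable discs reach the lower level. Then the upper sublevel set is obtained from the lower one by attaching handles along the boundaries of these discs.
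* **(W3)** All exhausting strictly plurisubharmonic functions $\phi$ on a Stein manifold define equivalent Weinstein manifolds. If all critical points lie in $\{\phi<c\}$, this manifold is equivalent to the completion of $\{\phi\le c\}$.

As usual, strictly plurisubharmonic functions, and paths of them, are tacitly perturbed to be generic.

We use the standard model of the convex completion of a cotangent bundle (see [GPS, §2.7] and [A+, §7]). Let $S$ be a compact surface, enlarged by an open collar to $\hat S$. Choose a metric on $\hat S$ and a function $f$ with regular value $1$ such that $S=\{f\le1\}$. Put
$$D(S)=\{f+|p|^2\le1\}\subset T^*\hat S,\qquad \lambda_\xi=p\,dq-d\langle p,\xi\rangle,$$
where $\xi$ is a vector field on $\hat S$. The Liouville field $Z_\xi$ is $p\,\partial_p$ plus the cotangent lift of $\xi$, so
$$Z_\xi(f+|p|^2)=\xi f+2|p|^2-2\langle\nabla_p\xi,p\rangle .$$

Call $\xi$ *admissible* if $\xi f\ge0$, with strict inequality on $\partial S$, and $\langle\nabla_v\xi,v\rangle<|v|^2$ for $v\ne0$. Admissible fields form a convex set, and each makes $D(S)$ a Liouville domain. Gray stability identifies the resulting contact boundaries. If $f$ is Morse and $\xi$ is an admissible positive constant multiple of $\nabla f$, the domain is Weinstein.

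The link $\partial S\subset\partial D(S)$ is Legendrian for every admissible $\xi$. Let $\mathcal C$ be a system of immersed cooriented curves in the interior of $S$ whose conormal lift $\Lambda(\mathcal C)\subset\partial D(S)$ is embedded. This lift is Legendrian when $\xi$ vanishes near $\mathcal C$, and Gray stability transports it to all other $\xi$.

Let $W(S,\mathcal C)$ be the result of attaching handles along $\Lambda(\mathcal C)$. By (W1) it is independent of the choices. It is also unchanged by regular homotopies of $\mathcal C$ during which no two strands become tangent *with the same coorientation*. Triple points and tangencies with opposite coorientations are allowed.

Fix an odd function $g$ with $g=0$ on $[-\frac34,\frac34]$, $0\le g'\le\frac12$ and $g(1)>0$.

**Lemma 2.** *Let $\ell$ be a boundary circle of $S$, and let $S^+$ be $S$ with $\ell$ capped by a disc.*

*(a) Attaching handles to $D(S)$ along $\ell\sqcup\Lambda(\mathcal C)$ gives $W(S^+,\mathcal C)$.*

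*(b) If $C\in\mathcal C$ and $\ell$ bound an annulus that meets no other curve, then $W(S,\mathcal C)\simeq W(S^+,\mathcal C\setminus\{C\})$.*

*Proof.* (a) Extend $f$ so that $S^+\cong\{f\le2\}$, with a maximum in the cap as the only new critical point. Take $\xi_s=\epsilon\chi_s\nabla f$, where $\epsilon$ is small, $\chi_s\geq0$, $\chi_s=1$ on $\{f\ge1\}$, $\chi_0=0$ near $\mathcal C$, and $\chi_1\equiv1$.

For every $s$, the Liouville field has one zero in $\{1\le f+|p|^2\le2\}$. Its stable disc is the cap, with boundary $\ell$. For $s=0$ the flow carries the conormal lift at level 1 to the conormal lift at level 2. The same therefore holds for $s=1$ up to Legendrian isotopy. Apply (W2) and (W1).

(b) Choose a flat collar $S^1_x\times(\frac12,1]_y$ of $\ell$ that meets $\mathcal C$ only in $C=\{y=1/\sqrt2\}$. On it take $f=y^2$ and $\xi=g(y)\partial_y$. The circles $\{p_x=0,\ y+ip_y=e^{i\gamma}\}$, for $|\gamma|\le\pi/4$, are Legendrian. They join $\ell$ to either conormal lift of $C$, in the complement of the other lifts. Apply (a). ∎

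## 3. A rotation exchanges boundary and zigzags

Let $G$ be a bipartite ribbon graph, with white and black vertices. Its ribbon surface $S$ is a union of rectangles $[0,1]_x\times[-1,1]_y$, one for each edge. The edge is $\{y=0\}$, with its white end at $x=0$. Around each vertex, consecutive rectangles are glued along half-sides by rotation through $\pi$. A *corner* is the sector between two consecutive edges at a vertex.

Fix a nondecreasing smooth function $\alpha$ equal to $\pi/4$ on $[0,\frac13]$ and to $3\pi/4$ on $[\frac23,1]$, with $\alpha'>0$ in between. The *zigzag front* $\mathcal Z$ consists of the two strands
$$y=\pm\cos\alpha(x),\qquad\text{cooriented towards }\pm\partial_y,$$
in each rectangle. They cross once in each rectangle and join up in the corners. They are cooriented away from the white vertices and towards the black ones.

Cut every rectangle along $x=\frac12$ and reglue by $y\mapsto-y$. The result is the *conjugate surface* $S'$. It is the ribbon surface of $G$ with the cyclic orders at the black vertices reversed. Let $-\mathcal Z'$ be its zigzag front with the coorientation reversed.

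**Proposition 3.** *There is a smooth family of Weinstein domains with Legendrian links, from $D(S)$ to $D(S')$, that takes $\partial S$ to $\Lambda(-\mathcal Z')$ and simultaneously takes $\Lambda(\mathcal Z)$ to $\partial S'$. The boundary circle through a white corner goes to the zigzag through that corner.*

*Proof.* **Step 1: a model for $D(S)$.** Extend the rectangles to $|y|<2$ to form $\hat S$. The flat metric is smooth except at the vertices. Let $r$ be the distance to the vertex set, and put $f=\chi(r)y^2$. Here $0\le\chi\le1$, $\chi=0$ near $0$, and $\chi=1$ for $r\ge\frac14$.

Take $\chi$ to be a slowly varying function of $\log r$, so that $r\chi'$ and $r^2\chi''$ are small. Since $|y|\le r$, we get $\operatorname{Hess}f\le3$. Smooth the metric near the vertices, where $f=0$.

The fields $\xi_0=g(y)\partial_y$ and $\xi_1=\frac14\nabla f$ are admissible. Put $\xi_s=(1-s)\xi_0+s\xi_1$ and $w=y+ip_y$. Where $r\ge\frac14$ we have
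$$f+|p|^2=p_x^2+|w|^2,\qquad \lambda_{\xi_s}=p_x\,dx+\eta_s .$$
Here $\eta_s$ is a Liouville form in the $w$-plane, invariant under $w\mapsto-w$. Its flow does not decrease $|w|$, and crosses the unit circle transversally. The form $\eta_1=\frac12(p_y\,dy-y\,dp_y)$ is invariant under all rotations.

**Step 2: links described by an angle.** Let $\gamma:[0,1]\to\mathbb R$ be constant on $[0,\frac13]$ and on $[\frac23,1]$, and assume:

$$\text{both end angles lie within }\pi/4\text{ of }\pi\mathbb Z.\tag{1}$$

Over each rectangle take the two arcs
$$w=\pm e^{i\gamma(x)},\qquad p_x=-\eta_s(dw/dx).$$
By (1) they stay in $\{r\ge\frac14\}$ and join up across the half-sides into closed curves. The form $\lambda_{\xi_s}$ vanishes on them.

These curves lie on $\partial D(S)$ except where $p_x\neq0$. Project them to $\partial D(S)$ by the backward Liouville flow. The projection preserves $x$ and keeps $w$ on its $\eta_s$-trajectory, which meets the unit circle only once. We therefore obtain an embedded Legendrian link $K_s(\gamma)$. Moreover, $K_s(\gamma)$ and $K_s(\tilde\gamma)$ are disjoint if $\gamma-\tilde\gamma$ takes no value in $\pi\mathbb Z$.

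We have $K_s(0)=\partial S$ for all $s$. Since $\xi_0$ vanishes near $\mathcal Z$, we also have $K_0(\pm\alpha)=\Lambda(\pm\mathcal Z)$. Letting $s$ run from $0$ to $1$ identifies $\partial S\sqcup\Lambda(\pm\mathcal Z)$ with $K_1(0)\sqcup K_1(\pm\alpha)$. The same holds for $S'$.

**Step 3: the rotation.** Take $s=1$. For $\sigma\in[0,1]$, cut $D(S)$ along $x=\frac12$ in each rectangle and reglue by
$$w_{\rm black}=e^{i\pi\sigma}w_{\rm white}.$$
Both $\lambda_{\xi_1}$ and $p_x^2+|w|^2$ are invariant under this rotation. So we get a smooth family of Liouville domains $D_\sigma$, with $D_0=D(S)$ and $D_1=D(S')$.

Use the coordinate $w_{\rm white}$ along the whole rectangle. Step 2 then applies in $D_\sigma$, with end angles $\gamma(0)$ and $\gamma(1)+\pi\sigma$. Consider the link
$$K_1(-\sigma\alpha)\ \sqcup\ K_1\big((1-\sigma)\alpha\big)\ \subset\ \partial D_\sigma .$$
The end angles of the first part are $-\sigma\pi/4$ and $\sigma\pi/4$. Those of the second are $(1-\sigma)\pi/4$ and $\pi-(1-\sigma)\pi/4$. So (1) holds. The two parts are disjoint because their angles differ by $\alpha\in[\pi/4,3\pi/4]$.

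At $\sigma=0$ this link is $\partial S\sqcup\Lambda(\mathcal Z)$. At $\sigma=1$ it is $\Lambda(-\mathcal Z')\sqcup\partial S'$. Each strand stays in its white corner throughout.

Finally, perturb $f$ slightly to a Morse function equal to $y^2+\epsilon x$ near the cuts, and perturb $\xi_1=\frac14\nabla f$ accordingly. The rotational symmetry near the cuts persists, so the $D_\sigma$ become a smooth family of Weinstein domains. Gray stability carries the links along. ∎

## 4. The Stokes side

Let $(\Sigma,\mathcal S)$ be as in §1, of any genus. Form $\Sigma^+$ by capping each boundary circle with $n_i=0$. Mark the centre of each cap, and mark $n_i$ points on each remaining boundary circle.

Suppose $\Sigma^+$ is glued from $F$ triangles whose vertices are the marked points. Vertices of a triangle may coincide, but no triangle may have two of its sides glued to each other. Let $o$ be the number of odd $n_i$.

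**Proposition 4.** *We have $W(\Sigma,\mathcal S)\simeq W(T,\{C_e\})$, where $T$ is a closed oriented surface with*
$$\chi(T)=\textstyle\sum_i(n_i+2)-o-2F,$$
*and the $C_e$ are simple closed cooriented curves indexed by the interior edges. They have the following properties.*

*(i) Each time $e'$ follows $e$ in the oriented boundary of a triangle, $C_e$ and $C_{e'}$ have a crossing that contributes $+1$ to $C_e\cdot C_{e'}$. There are no other crossings.*

*(ii) At an interior marked point of valence two, the two corresponding crossings bound a bigon that meets no other curve. Both its sides are cooriented outwards.*

*Proof.* By Lemma 2(b), we may cap each puncture with $n_i=0$ and delete the inner of its two circles. Triangulate the part of $\Sigma^+$ bounded by the circles $r=0$ of the remaining collars, with one boundary marked point in each bigon of $\mathcal S$.

Let $G$ have a black vertex at each marked point, and a white vertex in each triangle joined to its three corners. We first move the front to the zigzag front of $G$.

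In each triangle, with barycentric coordinates $b_1,b_2,b_3$, draw the three segments $\{b_j=c\}$. Coorient each away from its corner. After rounding, they join to a curve around each marked point. For consecutive boundary marked points $P^-,P,P^+$, join the arc around $P^-$ to the arc around $P^+$ by an arc in the collar passing outside $P$. For $c=\frac35$ this is our front.

Now decrease $c$ to $\frac14$. There are two events.

* At $c=\frac12$, two strands pass through each other on each interior edge, and a crossing slides across each boundary edge. In both cases the two coorientations have opposite signs on the edge direction.
* At $c=\frac13$, there is a triple point in each triangle.

So the conormal lift stays embedded. At $c=\frac14$ the front bounds a triangle around each white vertex and a polygon around each black vertex. These regions touch at one crossing on each edge of $G$. The coorientation points out of the white regions and into the black ones. This is the zigzag front $\mathcal Z$ in the ribbon surface $S$ of $G$.

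The complement of $S$ in $\Sigma^+$ consists of collars and one disc for each interior edge $e$. Let $\ell_e\subset\partial S$ be the boundary of that disc. By Lemma 2(a), $W(\Sigma,\mathcal S)$ is $D(S)$ with handles along $\Lambda(\mathcal Z)$ and the $\ell_e$.

By Proposition 3, this is equivalent to $D(S')$ with handles along all of $\partial S'$ and along the lifts of the zigzags $C_e\subset-\mathcal Z'$ corresponding to the $\ell_e$. By Lemma 2(a) again, it is $W(T,\{C_e\})$, where $T$ is $S'$ with every boundary circle capped.

The curve $C_e$ passes through exactly the two white corners that face $e$. The three strands at a white vertex cross pairwise once, in the three adjacent rectangles. These are all the crossings of $\mathcal Z'$. The three sides of a triangle are distinct, so each $C_e$ is simple.

The three strands bound a triangle and are all cooriented into it. Hence the crossings in (i) all have the same sign, for the orientation of $S'$ that agrees with that of $S$ at the white vertices. Orient $T$ so that this sign is $+1$. The bigon in (ii) is the polygon around the black vertex.

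Finally, $\chi(T)$ is $\chi(G)$ plus the number of components of $\mathcal Z$, and $\chi(G)$ is the number of marked points minus $2F$. The marked points and components belonging to the $i$-th puncture number $n_i+2$ if $n_i$ is even, and $n_i+1$ if $n_i$ is odd. ∎

**Proposition 5.** *For each Painlevé type, $W(\Sigma_X,\mathcal S_X)\simeq W(k;a,b)$.*

*Proof.* Describe a polygon by the cyclic list of its sides, writing $*$ for a boundary side. Sides with equal labels are glued compatibly with the orientations. We use five pieces.

| piece | triangles | shape |
|---|---|---|
| $P_{000}$ | $(1**),\ (3**)$ | two triangles |
| $P_{100}$ | $(1\,3\,*)$ | the triangle $(1\,3\,*)$ |
| $P_{010}$ | $(1\,2\,*),\ (2\,3\,*)$ | the quadrilateral $(1\,3**)$ |
| $P_{001}$ | $(3\,4\,*),\ (4\,1\,*)$ | the quadrilateral $(3\,1**)$ |
| $P_{011}$ | $(1\,2\,4),\ (3\,4\,2)$ | the digon $(1\,3)$, with an interior marked point |

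Glue two pieces along their sides $1$ and $3$. The result is read off from three rules.

* $(1\,3\,*^i)$ and $P_{000}$ give an $(i+4)$-gon.
* $(1\,3\,*^i)$ and $(1\,3\,*^j)$, with $i,j>0$, give an annulus with $i$ and $j$ boundary marked points.
* $(1\,3\,*^i)$ and $(3\,1\,*^j)$ give an $(i+j)$-gon with one new interior marked point. If $i=j=0$, they give a sphere with two new marked points.

We thus obtain the ten surfaces $\Sigma_X^+$:

| $X$ | pieces | $X$ | pieces |
|---|---|---|---|
| I | $P_{100},P_{000}$ | III(D8) | $P_{100},P_{100}$ |
| II | $P_{010},P_{000}$ | IV | $P_{010},P_{001}$ |
| II(FN) | $P_{100},P_{001}$ | V | $P_{010},P_{011}$ |
| III(D6) | $P_{010},P_{010}$ | V(deg) | $P_{100},P_{011}$ |
| III(D7) | $P_{100},P_{010}$ | VI | $P_{011},P_{011}$ |

In each case the subscripts add up to $(k;a,b)$. Also $\sum(n_i+2)=8-o$ and $F=4-o$, so the connected surface $T$ of Proposition 4 is a torus. It carries $a_i$ curves with label $i$, any of which we denote by $C_i$.

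For each piece $P_{011}$, pull apart the bigon between $C_2$ and $C_4$. By (ii), this passes only through a tangency with opposite coorientations. By (i), the curves labelled 2 or 4 are then pairwise disjoint, and
$$C_1\cdot C_2=C_2\cdot C_3=C_3\cdot C_4=C_4\cdot C_1=1,\qquad C_1\cdot C_3=k.\tag{2}$$
These are also the actual numbers of crossings.

A diffeomorphism now makes all the curves straight. To see this, cut $T$ along $C_1$ to get an annulus.

* If $k=0$, then $C_3$ is a core circle. The other curves cross the two halves of the annulus in disjoint spanning arcs, so they form a grid with $C_1$ and $C_3$.
* If $k=1$, cutting also along $C_3$ gives a square. The other curves become nested arcs cutting off two opposite corners.
* If $k=2$, then $C_3$ becomes two disjoint spanning arcs, and there are no other curves.

It remains to find the primitive covectors of the straight curves. Their determinants are given by (2). Choose an oriented integral basis in which $C_1$ has covector $m_1$. Then $C_2$, $C_3$ and $C_4$ have covectors with second coordinates $1$, $k$ and $-1$.

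If $a+b>0$, a shear makes the covector of one $C_2$ equal to $m_2$, or that of one $C_4$ equal to $m_4$. Disjointness and (2) then force every $C_i$ to have covector $m_i$. If $a=b=0$, then $k\in\{1,2\}$, and a shear takes the primitive covector of $C_3$ to $(-1,k)$. ∎

## 5. The cubics at infinity

Round off the edges of the unit polydisc in $\mathbb C^n$. This gives a norm $N$, smooth away from $0$, with $\max_j|x_j|\le N(x)\le|x|$. It equals $|x_i|$ on an open cone $\Gamma_i$ around the $i$-th axis.

**Lemma 6.** *Let $V_\sigma\subset\mathbb C^n$, $\sigma\in[0,1]$, be a smooth family of smooth affine surfaces, and let $\rho>1$. Suppose that $N|_{V_\sigma}$ has no critical points in $\{N\ge\rho\}$. Then there is an exhausting strictly plurisubharmonic function $\phi=|x|^2+h(N)$ whose restrictions to the $V_\sigma$ have no critical points in $\{N\ge\rho\}$. The function $h$ is nondecreasing and vanishes on $[0,\rho-1]$.*

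*Proof.* Take $h$ smooth, convex and zero on $[0,\rho-1]$. Make it grow so fast that, for $r\ge\rho$, the derivative $h'(r)$ exceeds the maximum of $\big|d|x|^2\big|/|dN|$ over the compact sets $V_\sigma\cap\{N=r\}$. ∎

The next lemma is a version of [BO, Lemma 5.1].

**Lemma 7.** *Any two smooth members of $\mathcal F_X$ are Weinstein deformation equivalent.*

*Proof.* We claim that for parameters in a compact set there is a $\rho$ such that, in $\{N\ge\rho\}$, the surfaces are smooth and $N$ has no critical points.

Rescale a large level of $N$ to $\{N=1\}$. The equation becomes $C^1$-close to $xyz=0$. Off the axes this equation is regular, and its zero set is tangent to the radial direction. This proves the claim outside the cones $\Gamma_i$.

In $\Gamma_3$ we have $N=|z|$. A singular point of the surface, or a critical point of $N$, is then a singular point of a conic $\{z=c\}$. Write the equation as
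$$xyz+P_2x^2+P_1x+Q_2y^2+Q_1y+R(z)=0 .$$
The discriminant of the conic is
$$R(c)\,(c^2-4P_2Q_2)-P_1Q_1c+P_2Q_1^2+Q_2P_1^2 .$$
Its leading coefficient in $c$ is that of $R$, unless $R=0$. That happens only for III(D7) and III(D8), where the leading coefficients are $-P_1Q_1$ and $P_2Q_1^2$. By the table, the leading coefficient vanishes nowhere on $\mathcal F_X$, so the roots are locally bounded. The same argument applies to $\Gamma_1$ and $\Gamma_2$, with no exceptional case. This proves the claim.

By the claim, the singular members form a closed subset of $\mathcal F_X$. It is also constructible, hence Zariski closed. Since $\mathcal F_X$ is irreducible, any two smooth members are joined by a path of smooth members. Apply Lemma 6 to this path. A large sublevel set of $\phi$ gives a smooth family of Stein domains, and (W3) finishes the proof. ∎

## 6. One degeneration for all ten cubics

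Put $q_i(x)=x^{a_i}$ if $a_i>0$, and $q_i=0$ if $a_i=0$. For $t>0$ define $V\subset\mathbb C^4$ by
$$x_1x_3=t\,x_2^k\big(1-q_2(x_2)-q_4(x_4)\big),\qquad x_2x_4=t\big(1-q_1(x_1)-q_3(x_3)\big).\tag{3}$$
Indices are taken modulo 4. With $(u,y,v,z)=(x_1,x_2,x_3,x_4)$, the equations read
$$uv=tA(y,z),\qquad yz=t(1-u-v),$$
where $A=y^k(1-q_2(y)-q_4(z))$ has degree at most 2.

**Proposition 8.** *For small $t$, the surface $V$ is smooth and $V\simeq W(k;a,b)$.*

*Proof.* We use the Liouville form $\lambda=\frac12\sum|x_j|^2\,d\arg x_j$ on $\mathbb C^4$, whose Liouville field is $x/2$.

**Step 1: in $\{N\ge3\}$, the surface $V$ is smooth and $N$ has no critical points.**

Rescale any level $\{N=r\}$, $r\ge3$, to $\{N=1\}$. The right sides of (3) have degree at most 2. So the rescaled equations are $O(t)$-close in $C^1$ to $x_1x_3=x_2x_4=0$, uniformly in $r$. As in Lemma 7, this settles the complement of the cones.

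In $\Gamma_i$ we must exclude singular points of the curves $V\cap\{x_i=c\}$ with $|c|\ge3$. There all coordinates are at most $|c|$ in modulus, so the partial derivatives $A_y,A_z$ are $O(|c|)$.

* Let $u=c$; the case $v=c$ is symmetric. The curve is $yz+t^2A/c=t(1-c)$. At a singular point, $z=-t^2A_y/c$ and $y=-t^2A_z/c$ are $O(t^2)$. Then $t(1-c)=O(t^2)$, which is impossible.
* Let $y=c$. The curve is $uv=tA(c,z)$, with $z=t(1-u-v)/c$. At a singular point, $u=v=-t^2A_z/c=O(t^2)$. Hence $z=O(t)$ and $|A|\ge\frac12$. This contradicts $tA=uv=O(t^4)$.
* Let $z=c$. In the same way $u=v=-t^2A_y/c=O(t^2)$, so $|y|$ is comparable to $t/|c|$. Hence $|A|$ is comparable to $t^k|c|^{b-k}$, and $A_y=O(|c|^b)$. Now $tA=uv$ gives $1=O(t^{3-k}|c|^{k+b-2})$. This is impossible because $k+b\le2$.

**Step 2: cutting off the monomials.**

Put $\delta=\frac1{10}$. Choose a smooth $\beta:[0,\infty)\to[0,1]$ with $\beta=0$ on $[0,\delta]$ and $\beta=1$ on $[2\delta,\infty)$. For $s\in[0,1]$, define $V^s$ by replacing $q_i$ in (3) with
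$$q_i^s(x)=\big(1-s+s\beta(|x|)\big)\,q_i(x).$$
Thus $V^0=V$.

Where $x_i\ne0$, one equation expresses $x_{i+2}$ as $t$ times a smooth function of the other three coordinates. Substituting it in the other equation gives
$$x_{i-1}x_{i+1}=\tau H,\qquad H\big|_{t=0,\ x_{i\pm1}=0}=x_i^{c_i}\big(1-q_i^s(x_i)\big).\tag{4}$$
Here $(c_1,c_2,c_3,c_4)=(0,k,0,-k)$, and $\tau=t$ except that $\tau=t^{k+1}$ for $i=4$. The function $H$ is smooth in $(x_{i-1},x_i,x_{i+1},s,t)$, including at $t=0$.

Call *special* the origin and the points $\zeta e_i$ with $q_i(\zeta)=1$, where $e_i$ is the $i$-th basis vector. There are $a_i$ nonzero special points on the $i$-th axis. They are exactly the zeros of $1-q_i^s$, and these zeros are simple.

Let $U$ be a union of small polydiscs, of radius less than $\delta$ and independent of $s$ and $t$, around the special points. In $U$ the equations of $V^s$ are holomorphic. They are also regular there for small $t$. Near $\zeta e_i$ this holds because $\partial H/\partial x_i\ne0$. Near $0$, dividing $x_3$ and $x_4$ by the respective brackets in (3) is a change of coordinates that turns $V^s$ into the smooth surface
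$$Y=\{x_1x_3=t\,x_2^k,\ \ x_2x_4=t\}\cong(\mathbb C^*)^2 .$$

Now take any sequence of points of $V^s\setminus U$ with $|x|\le6$, with $t\to0$ and $s$ arbitrary. Passing to a subsequence, assume that $s$ converges and that the points converge to some $\bar x$ in $\{x_1x_3=x_2x_4=0\}$. We claim that the equations are eventually regular, and that along a further subsequence *the tangent spaces converge to a complex plane containing $\bar x$*.

This is clear if $\bar x$ is not on an axis. If $\bar x$ is on the $i$-th axis, then $H$ stays away from zero. So the vector $(x_{i-1},x_{i+1})$ has length at least a constant times $\sqrt\tau$. Divide the differential
$$x_{i-1}\,dx_{i+1}+x_{i+1}\,dx_{i-1}-\tau\,dH$$
by this length. Along a subsequence it converges to a nonzero complex combination of $dx_{i-1}$ and $dx_{i+1}$. The differential of the equation for $x_{i+2}$ converges to $dx_{i+2}$. The common kernel of these two limits is a complex plane containing $e_i$, which proves the claim.

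Consequently, for small $t$, all the $V^s$ are smooth and symplectic in $\{|x|\le6\}$. The Liouville field $Z$ of $\lambda|_{V^s}$ is the symplectic projection of $x/2$ to the tangent space. By the claim, it is uniformly close to $x/2$ outside $U$, so it strictly increases both $|x|^2$ and $N$ there. Inside $U$ the surface is complex, and $Z$ is a positive constant multiple of the gradient of $|x|^2$. Thus the sets $V^s\cap\{|x|\le2\}$ form a smooth family of Weinstein domains.

Apply Lemma 6 to $V$ with $\rho=3$. The resulting $\phi$ equals $|x|^2$ on $\{|x|\le2\}$. It satisfies $Z\phi>0$ on $\{2\le|x|\le6\}$, and it has no critical points in $\{|x|\ge6\}\subset\{N\ge3\}$. By (W3),
$$V\ \simeq\ V^0\cap\{|x|\le2\}\ \simeq\ V^1\cap\{|x|\le2\}.$$

From now on we work on $V^1$. All zeros of $Z$ in this last domain lie in $U$.

**Step 3: the centre is $T^*T^2$.**

Where all $|x_j|<\delta$, we have $V^1=Y$. Put
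$$\theta=(\arg x_1,\arg x_2),\qquad \mu=\tfrac12\textstyle\sum_j|x_j|^2m_j .$$
On $Y$ we have $\arg x_j=\langle m_j,\theta\rangle$, so $\lambda|_Y=\langle\mu,d\theta\rangle$.

Moreover, $\mu$ is the gradient of $\frac14|x|^2$ as a function of $(\log|x_1|,\log|x_2|)$. This function has positive definite Hessian and grows superlinearly, because the $m_j$ positively span $\mathbb R^2$. Hence $(\theta,\mu):Y\to T^*T^2$ is a diffeomorphism that preserves the Liouville forms.

The zeros of $Z$ on $Y$ form the zero section. It is the minimum locus of $|x|$, on which $|x|=O(\sqrt t)$. So $V^1\cap\{|x|\le\delta/2\}$ is a fibrewise star-shaped neighbourhood of the zero section.

**Step 4: each point $\zeta e_i$ contributes one critical point, of index 2.**

In the tube $\{x_i\neq0,\ |x_j|<\delta\text{ for }j\ne i\}$, the equations of $V^1$ are exactly
$$x_{i-1}x_{i+1}=\tau\,x_i^{c_i}\big(1-q_i^1(x_i)\big),\qquad x_{i+2}=\begin{cases}t\,x_2^k/x_i,& i\text{ odd},\\ t/x_i,& i\text{ even}.\end{cases}\tag{5}$$

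Consider a point of $V^1\cap U$ near $\zeta e_i$ with $(x_{i-1},x_{i+1})\ne0$. Hold the larger of these two coordinates fixed and vary $x_i$ radially. By (5), the squared moduli of the other coordinates change at rate $O(t)$, while $|x_i|^2$ changes at a rate close to 2. So the point is not critical.

There remains the single point $x_\zeta$ with $x_{i\pm1}=0$ and $x_i=\zeta$. Near it, $(x_{i-1},x_{i+1})$ are coordinates, and
$$x_i=\zeta+\kappa\,x_{i-1}x_{i+1}/\tau+\text{higher order terms},$$
with $\kappa\ne0$ independent of $t$. So $x_\zeta$ is critical. As $t\to0$, the quadratic part of $\tau|x|^2$ at $x_\zeta$ tends to $2\operatorname{Re}(\bar\zeta\kappa\,x_{i-1}x_{i+1})$. Hence $x_\zeta$ is nondegenerate of index 2.

**Step 5: the stable discs.**

Let $T^2$ act on $\mathbb C^4$ with weights $m_1,\dots,m_4$. The circle $\ker m_i$ acts on $x_{i\pm1}$ with weights $\pm1$. It preserves the equations (5), and so does its complexification $\mathbb C^*$.

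For $\delta/4\le r<1$, the solutions of (5) with $x_i=r\zeta$ form one $\mathbb C^*$-orbit. On this orbit $|x|^2$ is a proper function of $\log|x_{i+1}|$ with positive second derivative. Its minimum is a circle $L_r$, characterized by $\mu\in\mathbb Rm_i$.

Compare with the points of the orbit where $|x_{i-1}|=|x_{i+1}|$. This shows that on $L_r$ the coordinates other than $x_i$ are $O(\sqrt t)$, so $L_r\subset V^1$. It also shows that $L_r$ shrinks to $x_\zeta$ as $r\to1$.

Let $L$ be the annulus $\bigcup_rL_r$. Since $1-q_i^1(r\zeta)$ is real and positive, the vector of arguments $(\arg x_j)_j$ stays in a single orbit of $\ker m_i$ along $L$. Together with $\mu\in\mathbb Rm_i$, this gives $\lambda|_L=0$. Hence $L$ is Lagrangian and $Z$ is tangent to it.

The field $Z$ has no zeros on $L$, so it strictly increases $|x|^2$. On $L$ this is a function of $r$ alone, equal to $r^2+O(t)$. Therefore $Z$ increases $r$, and every trajectory in $L$ converges to $x_\zeta$. So $L\cup\{x_\zeta\}$ is the stable disc of $x_\zeta$, followed down past the level $\{|x|=\delta/2\}$.

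The disc meets that level in one circle $L_r$. On this circle $\langle m_i,\theta\rangle=\arg\zeta$, and $\mu$ is a positive multiple of $m_i$ because $|x_i|$ dominates. By Step 3, it is the conormal lift of $\{\langle m_i,\theta\rangle=\arg\zeta\}$, cooriented by $m_i$. There are $a_i$ such circles for each $i$. By (W2), $V^1\cap\{|x|\le2\}\simeq W(k;a,b)$. ∎

## 7. Proof of Theorem 1

By Propositions 5 and 8 and Lemma 7, it remains to check that $V$ is isomorphic to a member of $\mathcal F_X$. By (W3), an isomorphism preserves the Weinstein deformation class.

Eliminating $v=1-u-yz/t$ gives
$$uyz+t(u^2-u)+t^2A(y,z)=0 .$$

* For III(D6), IV, V and VI we have $A=1-q_2(y)-q_4(z)$, and this cubic lies in $\mathcal F_X$.
* For III(D7) we have $A=y-y^2$, and the same holds.
* For III(D8) we have $A=y^2$. Exchange $u$ and $y$.
* For V(deg) we have $A=y-y^2-yz$. Substitute $x=u-t^2$. The term in $yz$ disappears, and the constant term is $t^5-t^3\ne0$.

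For the other three types, eliminate $y$ instead. This gives $(ty)\,z=t^2(1-u-v)$, where
$$ty=\begin{cases}uv&\text{for I},\\ t-uv&\text{for II},\\ (u-t^2)(v-t^2)+t^2-t^4&\text{for II(FN)}.\end{cases}$$
After a change of sign for II, and a translation of $u$ and $v$ for II(FN), these cubics lie in $\mathcal F_X$. ∎
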